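# The kernel of stringy Kähler monodromy for the Pfaffian–Grassmannian correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donovan constructed an action of the fundamental group of the stringy Kähler moduli space on the derived category of each Pfaffian–Grassmannian Calabi–Yau 3-fold. I show that its kernel depends on the 3-fold: an explicit loop acts trivially off a hypersurface of degree 35 in the parameter space, and with infinite order on it. For every such 3-fold, the image contains a product of two nonabelian free groups, while Donovan's three spherical twists generate a free group.

## 1 Introduction

A Calabi–Yau linear section of $\mathrm G(2,7)$ is derived equivalent to the dual section of the Pfaffian [BC, Kuz]. Hori and Tong [HT] placed the two 3-folds at two punctures of a five-punctured sphere $\mathcal M$, the stringy Kähler moduli space. Extending [ADS], Donovan [Don, Theorem 1.4] made $\pi_1(\mathcal M)$ act on their derived category. He left open whether this action is faithful, and whether its three spherical twists generate a free group [Don, Remark 7.10].

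Recently Eager, Hori, Knapp and Romo [EHKR] described the monodromy in both phases, and found that the monodromies around two of the punctures commute. One may then hope to divide $\pi_1(\mathcal M)$ by this relation, or by some longer list of relations, and obtain a faithful action for all the 3-folds.

I give further relations, and then prove that no such list exists.

### 1.1 Calabi–Yau 3-folds and group action

Let $V=\mathbb C^7$ and $U=V^\vee$. Write $S$ and $Q$ for the tautological subbundle and quotient bundle on $\mathrm G=\mathrm G(2,V)$, and for their restrictions. A 7-dimensional subspace $\Pi\subset\wedge^2U=H^0(\mathcal O_{\mathrm G}(1))$ has a zero scheme $Y\subset \mathrm G$. Let
$$\mathcal B\subset \mathrm G(7,\wedge^2U)$$
be the open set where $Y$ is a smooth 3-fold. The Pfaffian partner is then also smooth (Remark 7.2).

The group $\pi_1(\mathcal M)$ is free on loops $\ell,t_0,t_1,t_2$. For $\Pi\in\mathcal B$, Donovan's action $\rho_\Pi\colon\pi_1(\mathcal M)\to\operatorname{Aut}\mathrm{D^b}(Y)$ is given by
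$$\ell\mapsto L=-\otimes\mathcal O(1),\qquad t_i\mapsto T_i=\operatorname{Tw}(\operatorname{Sym}^iS).$$

### 1.2 Relations

The bundles $\mathcal O$ and $\operatorname{Sym}^2S(1)$ are orthogonal, so $[t_0,\ell t_2\ell^{-1}]$ acts trivially; compare [EHKR] and the two choices of mutation in [Don, Section 2]. Thus $\rho_\Pi$ factors through $\mathbb Z^2*F_2$, where $F_n$ denotes the free group of rank $n$.

**Theorem 1.1** (Section 4). *For every $\Pi\in\mathcal B$:*

1. *The twists $T_0,T_1,T_2$ generate a free group of rank 3.*
2. *The image of $\rho_\Pi$ contains $F_2\times F_2$. In particular, the action of $\mathbb Z^2*F_2$ is not faithful.*

### 1.3 Dependence on the 3-fold

Consider the loop
$$\kappa=[\,t_0,\;g\,t_1\,g^{-1}],\qquad g=\ell\, t_0\,\ell\, t_1t_0\,\ell .$$
Take a basis $u_1,\dots,u_7$ of $U$, with dual contractions $\iota_i$, and define
$$\delta\colon\wedge^2U\otimes\wedge^3U\to U\otimes\wedge^4U,\qquad w\otimes\alpha\mapsto\sum_i u_i\otimes(\iota_iw\wedge\alpha).$$
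Its restriction $\delta_\Pi$ to $\Pi\otimes\wedge^3U$ is a map between two spaces of dimension 245. It is a Koszul flattening in the sense of Landsberg and Ottaviani [LO].

The main result is the following.

**Theorem 1.2** (Propositions 5.3 and 7.1). *Let $\Pi\in\mathcal B$.*

1. *If $\delta_\Pi$ is invertible, then $\rho_\Pi(\kappa)=\mathrm{id}$.*
2. *Otherwise $\rho_\Pi(t_0)$ and $\rho_\Pi(gt_1g^{-1})$ generate a free group of rank 2, so $\rho_\Pi(\kappa)$ has infinite order, even modulo shifts.*

*Both cases occur: $\det\delta_\Pi$ is a nonzero section of $\mathcal O(35)$ on $\mathrm G(7,\wedge^2U)$, and every component of its zero locus $D$ meets $\mathcal B$.*

**Corollary 1.3** (Section 7). *There is a subgroup $K\subset\pi_1(\mathcal M)$ containing $\ker\rho_\Pi$ for all $\Pi\in\mathcal B$. Equality holds for very general $\Pi$, and fails along $D\cap\mathcal B$. Hence there is no quotient of $\pi_1(\mathcal M)$ through which all the $\rho_\Pi$ act faithfully.*

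The kernel is also always smaller than that of the action on cohomology (Proposition 4.3). I do not obtain a full set of relations for any $\Pi$.

### 1.4 Contents

Sections 2 and 3 collect facts on twists and cohomology, and Section 4 proves Theorem 1.1. Section 5 relates $\kappa$ to $\delta_\Pi$. Section 6 uses the octonions to find one $\Pi$ with $\delta_\Pi$ invertible, and Section 7 completes the proofs.

## 2 Spherical twists

Write $E\sim F$ if $E$ and $F$ are isomorphic up to shift. For a spherical object $E$, the twist [ST] and its inverse are given by
$$\operatorname{Tw}(E)F=\operatorname{Cone}\big(\operatorname{RHom}(E,F)\otimes E\to F\big),$$
$$\operatorname{Tw}(E)^{-1}F=\operatorname{Cone}\big(F\to\operatorname{RHom}(F,E)^\vee\otimes E\big)[-1].$$
The twist is unchanged by shifting $E$. For an autoequivalence $\Phi$ we have $\Phi\operatorname{Tw}(E)\Phi^{-1}\cong\operatorname{Tw}(\Phi E)$. The bundles $\mathcal O$, $S$, $\operatorname{Sym}^2S$ on $Y$ are spherical [Don, Proposition 7.6].

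**Proposition 2.1.** *Let $E,F\in\mathrm{D^b}(Y)$ be spherical.*

1. *If $\operatorname{RHom}(E,F)=0$, their twists commute* [ST].
2. *If $E\not\sim F$ and $\dim\operatorname{Ext}^\bullet(E,F)\ge2$, their twists generate a free group of rank 2* [Vol, Theorem 2.7].

Part 2 is the algebraic form of a theorem of Keating [Kea].

## 3 Calculations

Bott's theorem attaches to $\Sigma^\lambda S^\vee\otimes\Sigma^\mu Q^\vee$ the sequence
$$(\lambda_1+6,\ \lambda_2+5;\ \mu_1+4,\ \mu_2+3,\dots,\mu_5).$$
If an entry is repeated, the bundle is acyclic on $\mathrm G$. Otherwise its cohomology is irreducible, and lies in degree equal to the number of inversions. The last column below lists those $j\in\{0,\dots,7\}$ for which $F(-j)$ is not acyclic.

| $F$ | sequence for $F(-j)$ | $j$ |
|---|---|---|
| $\mathcal O$ | $(6-j,5-j;\,4,3,2,1,0)$ | $0,7$ |
| $S^\vee$ | $(7-j,5-j;\,4,3,2,1,0)$ | $0$ |
| $\operatorname{Sym}^2S^\vee$ | $(8-j,5-j;\,4,3,2,1,0)$ | $0$ |
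| $\operatorname{Sym}^2S(1)$ | $(7-j,4-j;\,4,3,2,1,0)$ | none |
| $\operatorname{Sym}^3S(2)$ | $(8-j,4-j;\,4,3,2,1,0)$ | none |
| $\wedge^3Q$ | $(6-j,5-j;\,4,3,1,0,-1)$ | $0$ |
| $\wedge^4Q$ | $(6-j,5-j;\,4,2,1,0,-1)$ | $0$ |
| $S\otimes\wedge^2Q$ | $(6-j,4-j;\,4,3,2,0,-1)$ | none |
| $S\otimes\wedge^3Q$ | $(6-j,4-j;\,4,3,1,0,-1)$ | none |
| $S\otimes\wedge^4Q$ | $(6-j,4-j;\,4,2,1,0,-1)$ | $1$, with $H^1=\mathbb C$ |

The Koszul resolution of $\mathcal O_Y$ has terms $\wedge^j\Pi\otimes\mathcal O(-j)$ for $0\le j\le7$. Recall also that $S^\vee\cong S(1)$, that $\wedge^pQ\cong\wedge^{5-p}Q^\vee(1)$, and that $\operatorname{Sym}^2S^\vee\otimes S\cong\operatorname{Sym}^3S(2)\oplus S^\vee$. The table therefore gives the following.

**Lemma 3.1.** *On $Y$:*

1. *The bundles $\operatorname{Sym}^2S(1)$, $S\otimes\wedge^2Q$ and $S\otimes\wedge^3Q$ are acyclic.*
2. *The bundles $\mathcal O(1)$, $S^\vee$, $\operatorname{Sym}^2S^\vee$, $\wedge^3Q$, $Q^\vee(1)$ have cohomology only in degree 0. It is respectively $\wedge^2U/\Pi$, $U$, $\operatorname{Sym}^2U$, $\wedge^3V$, $\wedge^3U$.*
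3. *We have $\operatorname{RHom}(\operatorname{Sym}^2S,S)=\operatorname{RHom}(S,\operatorname{Sym}^2S(1))=U$ and $\operatorname{RHom}(S^\vee,Q^\vee(1))\cong\Pi$, all in degree 0.*

**Lemma 3.2.** *Let $E=\operatorname{Sym}^{r-1}S(m)$ and $E'=\operatorname{Sym}^{r'-1}S(m')$, and put $x=m'-m-(r'-r)/2$. Then on $Y$*
$$\chi(E,E')=7rr'x\Big(x^2+\frac{14-r^2-r'^2}{12}\Big).$$

*Proof.* Let $H=c_1(\mathcal O(1))$ and $d=H^2-4c_2(S)$. Then
$$\operatorname{ch}E=r\,e^{(m-(r-1)/2)H}\big(1+(r^2-1)d/24\big).$$
We have $H^3=\deg \mathrm G(2,7)=42$ and $Hc_2(S)=\deg \mathrm G(2,6)=14$, so $Hd=-14$. From $\chi(\mathcal O(1))=14$ we get $Hc_2(Y)=84$. Now apply Riemann–Roch. ∎

I next identify some objects in the orbits of the three spherical bundles. On $\mathrm G$ there are standard exact sequences
$$0\to\operatorname{Sym}^2S\to V\otimes S\to\wedge^2V\otimes\mathcal O\to\wedge^2Q\to0,\tag{3.1}$$
$$0\to\mathcal O(-1)\to V\otimes S\to\operatorname{Sym}^2V\otimes\mathcal O\to\operatorname{Sym}^2Q\to0.\tag{3.2}$$
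Let $C$ be the image of the middle map of (3.2). On $Y$, define a bundle $N$ of rank 13 by
$$0\to\mathcal O(-1)\to(\wedge^2U/\Pi)^\vee\otimes\mathcal O\to N\to0.\tag{3.3}$$

**Lemma 3.3.** *On $Y$ we have*
$$\wedge^2Q\sim T_0^{-1}T_1^{-1}(\operatorname{Sym}^2S),\qquad \wedge^3Q\sim LT_0LT_1L(\operatorname{Sym}^2S),$$
$$Q^\vee(1)\sim LT_0L(S),\qquad C\sim T_1^{-1}L^{-1}(\mathcal O),\qquad N\sim T_0^{-1}L^{-1}(\mathcal O).$$

*Proof.* By Lemma 3.1, the first maps of (3.1), (3.2) and (3.3) are the maps defining inverse twists. Likewise $U\otimes\mathcal O\to S^\vee$, whose kernel is $Q^\vee$, is the map defining $T_0(S^\vee)$. This proves the last three formulas.

It also shows that $T_1^{-1}(\operatorname{Sym}^2S)\sim C'$, where $C'$ is the image of the middle map of (3.1). Now
$$\operatorname{RHom}(C',\mathcal O)=[\,U\otimes U\to\operatorname{Sym}^2U\,]=\wedge^2U,$$
so $T_0^{-1}C'\sim\wedge^2Q$.

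Dualizing gives $\operatorname{Tw}(\mathcal O)\operatorname{Tw}(S^\vee)(\operatorname{Sym}^2S^\vee)\sim\wedge^2Q^\vee$. The remaining formula follows, since $\operatorname{Tw}(S^\vee)=LT_1L^{-1}$ and $\operatorname{Sym}^2S^\vee=L^2(\operatorname{Sym}^2S)$. ∎

## 4 Relations for all 3-folds

In this section I prove Theorem 1.1. Put $A=T_0^{-1}C$.

**Proposition 4.1.** *On $Y$ we have $\operatorname{RHom}(E,F)=0$ for $E\in\{S^\vee,A\}$ and $F\in\{\wedge^2Q,\wedge^3Q\}$.*

*Proof.* For $E=S^\vee$ this is Lemma 3.1(1). Up to shifts, the pair $(A,\wedge^2Q)$ is the image of $(\mathcal O(-1),\operatorname{Sym}^2S)$ under $T_0^{-1}T_1^{-1}$, so the same lemma applies.

For the last pair, let $P=\ker(\wedge^3V\otimes\mathcal O\to\wedge^3Q)$. On $Y$ we have $T_0(\wedge^3Q)\sim P$, so we need $\operatorname{RHom}_Y(C,P)=0$. By the Koszul resolution it is enough that
$$\operatorname{RHom}_{\mathrm G}(C,P(-j))=0\qquad\text{for }0\le j\le7.$$

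The bundle $P$ is acyclic on $\mathrm G$ by construction. By the table, so are $P(-i)$ for $1\le i\le6$, and $S\otimes P(-i)$ for $0\le i\le6$. The left half of (3.2) then gives the vanishing for $1\le j\le7$.

For $j=0$ use the right half of (3.2). It suffices that $\operatorname{Sym}^2Q^\vee$ and $\operatorname{Sym}^2Q^\vee\otimes\wedge^3Q$ be acyclic on $\mathrm G$. Their irreducible summands have $\lambda=0$ and
$$\mu=(2,0,0,0,0),\quad(2,0,-1,-1,-1),\quad(1,0,0,-1,-1).$$
In each case the entry 6 or 5 is repeated. ∎

*Proof of Theorem 1.1(2).* By Lemma 3.3, the four objects in Proposition 4.1 are spherical, and their twists lie in the image of $\rho_\Pi$. In K-theory,
$$[A]=7[S]-[\mathcal O(-1)]-35[\mathcal O],\qquad[\wedge^2Q]=21[\mathcal O]-7[S]+[\operatorname{Sym}^2S],$$
and $\wedge^3Q=(\wedge^2Q)^\vee(1)$. Lemma 3.2 gives
$$\chi(A,S^\vee)=7\cdot42-63-35\cdot7=-14,$$
$$\chi(\wedge^2Q,\wedge^3Q)=21\cdot35-7\cdot224+805=-28.$$
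Since $\chi$ is alternating, neither pair consists of shifts of one object. By Proposition 2.1 each pair generates a copy of $F_2$, and the two copies commute. They intersect trivially because $F_2$ has trivial centre.

Finally, $\mathbb Z^2*F_2$ does not contain $F_2\times F_2$, by the Kurosh subgroup theorem. ∎

**Remark 4.2.** For example, the pair $(S^\vee,\wedge^2Q)$ shows that $[t_2,ht_1h^{-1}]$ acts trivially, where $h=t_1t_0\ell$.

*Proof of Theorem 1.1(1).* Let $e_i=\operatorname{ch}(\operatorname{Sym}^iS)$. Then $T_i$ acts on the real span of $e_0,e_1,e_2$ by $v\mapsto v-\chi(e_i,v)e_i$, where
$$\chi(e_1,e_0)=\chi(e_2,e_1)=7,\qquad\chi(e_2,e_0)=28.$$
The radical of $\chi$ on this span is generated by $e_0+e_2-4e_1$. Identify the quotient with $\mathbb R^2$ by $e_0=(2,1)$, $e_1=(1,0)$, $e_2=(2,-1)$. Then $\chi=7\det$.

Let $z=x/y$ be the coordinate on $\mathbb P^1(\mathbb R)$, and put
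$$z_0=(z-2)^{-1},\qquad z_1=-z,\qquad z_2=(z+2)^{-1}.$$
The twist $T_i$ acts by $z_i\mapsto z_i+7$. The sets $X_i=\{|z_i|>7/2\}$ have disjoint closures, none containing $z=0$. A nonzero power of $T_i$ maps the complement of $\overline{X_i}$ into $X_i$. Hence every nonempty reduced word moves the point $z=0$. ∎

**Proposition 4.3.** *For every $\Pi\in\mathcal B$, some element of $\pi_1(\mathcal M)$ acts trivially on $H^\bullet(Y,\mathbb Q)$ and nontrivially on $\mathrm{D^b}(Y)$.*

*Proof.* Let $E=\operatorname{Sym}^2S(1)$, $S'=\operatorname{Tw}(E)^{-1}S$ and $S''=T_0S'$. Lemma 3.1 and Serre duality give triangles
$$V\otimes E[-1]\to S'\to S,\qquad V\otimes\mathcal O[-3]\to S'\to S''.$$
Applying $\operatorname{RHom}(S,-)$, we find $\chi(S,S'')=-49+49=0$ and $\dim\operatorname{Ext}^1(S,S'')\ge48$. The twists by $S$ and $S''$ therefore commute on cohomology, but generate a free group by Proposition 2.1. ∎

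## 5 The loop $\kappa$

Put $Z=\operatorname{Tw}(S^\vee)(Q^\vee(1))$. By Lemma 3.3,
$$LT_0(N)\sim\mathcal O,\qquad LT_0(Z)\sim\rho_\Pi(g)(S).\tag{5.1}$$
So $\rho_\Pi(\kappa)$ is conjugate to the commutator of $\operatorname{Tw}(N)$ and $\operatorname{Tw}(Z)$. I compute $\operatorname{RHom}(N,Z)$, starting with some linear algebra.

### 5.1 Linear algebra

By Pieri's rule,
$$\wedge^2U\otimes\wedge^3U=\Sigma^{(2,2,1)}U\oplus R,\qquad R=\Sigma^{(2,1,1,1)}U\oplus\wedge^5U.$$
Define an equivariant endomorphism of this space by
$$\theta(w\otimes\alpha)=\sum_{i<j}(u_i\wedge u_j)\otimes(w\wedge\iota_j\iota_i\alpha).$$

**Lemma 5.1.** *The map $\theta-1$ has image $R$, and $\ker(\theta-1)=\Sigma^{(2,2,1)}U=\ker\delta$.*

*Proof.* Consider the weight space of weight $(1,1,1,1,1,0,0)$. It meets the three irreducible summands in dimensions 5, 4, 1 respectively. It has a basis
$$x_{ij}=(u_i\wedge u_j)\otimes\iota_j\iota_i(u_1\wedge\dots\wedge u_5),$$
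indexed by the two-element subsets of $\{1,\dots,5\}$.

From the definition, $\theta(x_{ij})$ is the sum of the three $x_{kl}$ with $\{k,l\}$ disjoint from $\{i,j\}$. This is the adjacency operator of the Petersen graph. Its eigenvalues are $1,-2,3$, with multiplicities $5,4,1$. By Schur's lemma these are the scalars by which $\theta$ acts on the three summands.

The target of $\delta$ is isomorphic to $R$. Its corresponding weight space has basis $y_i=u_i\otimes\iota_i(u_1\wedge\dots\wedge u_5)$, and $\delta(x_{ij})=y_i+y_j$. These vectors span the weight space, so $\delta$ is nonzero on both summands of $R$. ∎

### 5.2 Morphisms

**Proposition 5.2.** *The total dimension of $\operatorname{Ext}^\bullet(N,Z)$ is $2\dim\ker\delta_\Pi$.*

*Proof.* Let $F$ be $S^\vee$ or $Q^\vee(1)$, and write $H_F=H^0(\mathrm G,F)$. By the table and the Koszul resolution, $\mathrm R\Gamma(Y,F)=H_F$, and $\mathrm R\Gamma(Y,F(1))$ is the cone of multiplication
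$$\Pi\otimes H_F\to H^0(\mathrm G,F(1)).$$
This map is injective, because a sheaf has no cohomology in degree $-1$.

The multiplication $\wedge^2U\otimes H_F\to H^0(\mathrm G,F(1))$ is surjective, as its target is irreducible. Call its kernel $R_F$. By (3.3), $\operatorname{RHom}(N,F)$ is the complex
$$(\wedge^2U/\Pi)\otimes H_F\longrightarrow H^0(\mathrm G,F(1))/(\Pi\otimes H_F).$$
Its cohomology therefore lies in degree 0, and reduction modulo $\Pi$ gives an isomorphism $R_F\cong\operatorname{Hom}(N,F)$.

For $F=Q^\vee(1)$ we have $H^0(\mathrm G,F(1))=\Sigma^{(2,2,1)}U$, so $R_F=R$. For $F=S^\vee$ we have $R_F=\wedge^3U$, embedded by
$$\alpha\mapsto\sum_{i<j}(u_i\wedge u_j)\otimes\iota_j\iota_i\alpha .$$

Next let $w\in\Pi$, and consider the map
$$U\otimes\mathcal O_Y\xrightarrow{\,w\wedge\,}\wedge^3U\otimes\mathcal O_Y\to Q^\vee(1)=(\wedge^2S\otimes Q)^\vee.$$
If $u\in U$ vanishes on a plane $\langle s,s'\rangle$ belonging to $Y$, then $(w\wedge u)(s,s',v)=w(s,s')u(v)=0$. So this map descends to $S^\vee\to Q^\vee(1)$. On global sections it is $u\mapsto w\wedge u$, which is nonzero if $w\ne0$. By Lemma 3.1(3), this identifies $\Pi$ with $\operatorname{RHom}(S^\vee,Q^\vee(1))$.

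By the definition of $Z$, the complex $\operatorname{RHom}(N,Z)$ is thus the cone of the composition map
$$m\colon\Pi\otimes\wedge^3U\to\operatorname{Hom}(N,Q^\vee(1))\subset(\wedge^2U/\Pi)\otimes\wedge^3U .$$
The descriptions above show that $m(x)$ is the reduction of $\theta(x)$ modulo $\Pi$. As $x$ itself reduces to zero, $m(x)$ is also the reduction of $(\theta-1)x$, which lies in $R$. Reduction is injective on $R$, so Lemma 5.1 gives $\ker m=\ker\delta_\Pi$. The source and target of $m$ both have dimension 245, and the result follows. ∎

**Proposition 5.3.** *Statements 1 and 2 of Theorem 1.2 hold.*

*Proof.* The ranks of $N$ and $Z$ are $13$ and $5-14=-9$, so $N\not\sim Z$. Combine Propositions 5.2 and 2.1 with (5.1). Shifts are central, so no nontrivial element of a free subgroup of rank 2 is a shift. ∎

## 6 Octonions

Identify $V$ and $U$ with the complexified imaginary octonions, taking $u_1,\dots,u_7$ to be an orthonormal basis of $\operatorname{Im}\mathbb O$. Write $x\times y=\operatorname{Im}(xy)$, and let $\varphi(x,y,z)=\langle x\times y,z\rangle$ be the $G_2$-invariant 3-form. Put
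$$\Pi_0=\langle\iota_1\varphi,\dots,\iota_7\varphi\rangle\subset\wedge^2U.$$

**Proposition 6.1.** *The map $\delta_{\Pi_0}$ is invertible.*

This map is defined over $\mathbb R$, so we may work with $\Lambda=\wedge^3\operatorname{Im}\mathbb O$. The method is to compare it with an operator having the larger symmetry group $\operatorname{Spin}(7)$.

Let $\gamma_i$ be left multiplication by $u_i$ on $\mathbb O$. These operators are skew-adjoint, anticommute, and square to $-1$. Let $\varepsilon_i=u_i\wedge-$, and let $b_i=*\varepsilon_i\colon\Lambda\to\Lambda$, where $*$ is the Hodge star. Since $\beta\wedge u_i\wedge\alpha=-\alpha\wedge u_i\wedge\beta$ for 3-forms, $b_i$ is skew-adjoint. Hence
$$B=\sum_i\gamma_i\otimes b_i$$
is self-adjoint on $\mathbb O\otimes\Lambda$. Also $b_ib_j=-b_i^*b_j=-\iota_i\varepsilon_j$, which gives
$$B^2=4+\sum_{i\neq j}\gamma_i\gamma_j\otimes\varepsilon_j\iota_i.\tag{6.1}$$

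**Lemma 6.2.** *For a suitable sign $\sigma$, the eigenvalues of $\sigma B$ are $4,-3,2,-1$.*

*Proof.* The standard basis element $X_{ij}$ of $\mathfrak{so}_7$, for $i<j$, acts on $\Lambda$ by $\varepsilon_j\iota_i-\varepsilon_i\iota_j$. It acts on the spin representation $\mathbb O$ by $\frac12\gamma_i\gamma_j$. The operator $B$ commutes with the diagonal action.

The Casimir $c=-\sum X_{ij}^2$ equals $21/4$ on $\mathbb O$ and $12$ on $\Lambda$. So (6.1) reads
$$B^2=4+2\sum_{i<j}X_{ij}\otimes X_{ij}=4+\tfrac{21}4+12-c.$$
The representation $\mathbb O\otimes\Lambda$ decomposes without multiplicity as follows.

| highest weight | dimension | $c$ | $B^2$ |
|---|---|---|---|
| $(\frac12,\frac12,\frac12)$ | 8 | $21/4$ | 16 |
| $(\frac32,\frac12,\frac12)$ | 48 | $49/4$ | 9 |
| $(\frac32,\frac32,\frac12)$ | 112 | $69/4$ | 4 |
| $(\frac32,\frac32,\frac32)$ | 112 | $81/4$ | 1 |

By Schur's lemma $B$ acts on these summands by $\pm4,\pm3,\pm2,\pm1$. Its trace is zero. Up to an overall sign, the only solution of $\pm32\pm144\pm224\pm112=0$ is $32-144+224-112=0$. ∎

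*Proof of Proposition 6.1.* For $\alpha_1,\dots,\alpha_7\in\Lambda$ we have
$$\delta\Big(\sum_k\iota_k\varphi\otimes\alpha_k\Big)=\sum_{j,k}(u_j\times u_k)\otimes(u_j\wedge\alpha_k).$$
Suppose this vanishes, and put $x=\sum u_k\otimes\alpha_k$. Then $y=Bx$ has no component in $\operatorname{Im}\mathbb O\otimes\Lambda$, so $y=1\otimes\beta$ for some $\beta\in\Lambda$.

The three vectors $B^{-1}y=x$, $By$ and $(B^2-4)y$ all lie in $\operatorname{Im}\mathbb O\otimes\Lambda$, the last by (6.1). They are therefore orthogonal to $y$. Checking on each eigenvalue in Lemma 6.2, we have
$$(B^2-4)^2=9(B^2-4)+12\sigma B-48\sigma B^{-1}.$$
It follows that $\|(B^2-4)y\|^2=\langle y,(B^2-4)^2y\rangle=0$.

By (6.1), this says that $\beta$ is annihilated by the seven operators
$$\sum_{i,j}\varphi(u_i,u_j,u_k)\,\varepsilon_j\iota_i,\qquad k=1,\dots,7.$$
They span the $G_2$-invariant complement $\mathfrak m$ of $\mathfrak g_2$ in $\mathfrak{so}_7$. The Lie algebra generated by $\mathfrak m$ is normalized by both $\mathfrak g_2$ and $\mathfrak m$. It is thus a nonzero ideal, and equals $\mathfrak{so}_7$. As $\Lambda$ has no $\mathfrak{so}_7$-invariants, $\beta=0$. Hence $x=B^{-1}y=0$. ∎

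## 7 Variation of the 3-fold

**Proposition 7.1.** *The determinant of $\delta_\Pi$ is a nonzero section of $\mathcal O(35)$ on $\mathrm G(7,\wedge^2U)$. Its zero locus $D$ is nonempty, and every component of $D$ meets $\mathcal B$.*

*Proof.* The source of $\delta_\Pi$ is a sum of 35 copies of the tautological bundle, and its target is trivial. So the determinant is a section of $\mathcal O(35)$, and it is nonzero by Proposition 6.1. Thus $D$ is a nonempty hypersurface, and $\Pi_0\notin D$.

Let $\Delta$ be the complement of $\mathcal B$, a proper closed subset. At a point $S\in Y$, the differential of the section $w\in\Pi$ is the restriction of $w$ to $S\times V$. Hence $\Pi\in\Delta$ exactly when there are a plane $S$ and a nonzero $w\in\Pi$ with
$$\Pi|_{\wedge^2S}=0,\qquad w(S,V)=0.\tag{7.1}$$
Choosing first $S$, then $[w]$, then $\Pi$, the triples satisfying (7.1) form a tower of Grassmann bundles. Therefore $\Delta$ is irreducible.

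I claim that $\Pi_0\in\Delta$. Take $v\in V$ nonzero with $\langle v,v\rangle=0$. The identity
$$v\times(v\times s)=\langle v,s\rangle v-\langle v,v\rangle s$$
shows that the square of $v\times-$ has rank one. So the kernel of $v\times-$ has dimension at least 3. Choose $s$ in this kernel, independent of $v$. The plane spanned by $v$ and $s$, together with $w=\varphi(v,-,-)$, satisfies (7.1).

If a component of $D$ lay in $\Delta$, it would equal $\Delta$ by irreducibility and dimension. This is impossible, since $\Pi_0\in\Delta\setminus D$. ∎

This completes the proof of Theorem 1.2.

**Remark 7.2.** For $\Pi\in\mathcal B$ the Pfaffian section is also a smooth 3-fold; compare [BC]. Indeed, if $w\in\Pi$ had rank 2, the six remaining equations would have a common zero on the 6-fold $\mathrm G(2,\ker w)$, giving (7.1). If the section were not transverse at a form $w$ of rank 4, then $\Pi\to\wedge^2(\ker w)^\vee$ would not be surjective, again giving (7.1). So both cases of Theorem 1.2 occur among the pairs considered in [Don].

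*Proof of Corollary 1.3.* Fix $h\in\pi_1(\mathcal M)$. I first show that
$$\mathcal B_h=\{\Pi\in\mathcal B:\rho_\Pi(h)=\mathrm{id}\}$$
is open. Let $\mathcal Y\to\mathcal B$ be the universal family. The Fourier–Mukai kernels of $L^{\pm1}$ and $T_i^{\pm1}$ are defined over $\mathcal B$. Their convolution gives a perfect complex $\mathcal K$ on $\mathcal Y\times_{\mathcal B}\mathcal Y$ whose fibre $\mathcal K_\Pi$ represents $\rho_\Pi(h)$.

If $\Pi\in\mathcal B_h$, then $\mathcal K_\Pi\cong\mathcal O_{\mathrm{diag}}$ by uniqueness of kernels, and
$$\operatorname{Ext}^1(\mathcal O_{\mathrm{diag}},\mathcal K_\Pi)\cong H^1(\mathcal O_Y)\oplus H^0(T_Y)=0.$$
By cohomology and base change, the isomorphism extends to a morphism $\mathcal O_{\mathrm{diag}}\to\mathcal K$ over a neighbourhood of $\Pi$. The support of its cone is proper over this neighbourhood and misses the fibre at $\Pi$. This proves openness.

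Now let $K=\{h:\mathcal B_h\neq\emptyset\}$, the union of all the kernels. The group $\pi_1(\mathcal M)$ is countable and $\mathcal B$ is irreducible, so a very general $\Pi$ lies in $\mathcal B_h$ for every $h\in K$. For such $\Pi$ we have $K=\ker\rho_\Pi$; in particular $K$ is a subgroup. By Theorem 1.2, $\kappa$ lies in $K$, but not in $\ker\rho_\Pi$ for $\Pi$ in the nonempty set $D\cap\mathcal B$. ∎
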